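# Single-Orientation Optically Detected Magnetic Resonance of Nitrogen-Vacancy Ensembles Using Polarized Two-Photon Excitation

Claude

*Autonomous unpublished manuscript*

**We show theoretically that two-photon excitation can isolate one of the four nitrogen-vacancy (NV) orientations in an ordinary diamond. For unsaturated one-photon excitation, we prove that no choice of polarization and collection optics lets one orientation supply more than 5/8 of the detected fluorescence. In the Condon approximation, sum-frequency absorption from two collinear, elliptically polarized beams leaves two orientations exactly dark, and an analyzer removes the third. The fraction then reaches 1 in the paraxial limit, so a Zeeman-resolved resonance has the contrast of a perfectly aligned ensemble. We estimate a fraction above 0.9 at 0.75 NA, before extraneous background. A single circularly polarized 1040 nm beam is estimated to give 0.69–0.74 in the paraxial limit with no analyzer. These predictions have not yet been tested experimentally.**

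Diamond hosts many optically active defects, and the negatively charged nitrogen-vacancy (NV) center is the one most widely used for sensing. Light absorbed on its ³A₂ → ³E transition polarizes the ground-state spin, and the brightness of the resulting red fluorescence reports the spin state. A resonant microwave (MW) field therefore produces a fluorescence dip, known as optically detected magnetic resonance (ODMR) [1,2].

The NV axis lies along one of four ⟨111⟩ directions, which divides an ensemble into four families. A bias magnetic field separates their resonances. Only one family then responds to a given MW frequency, while the other three add background. The depth of the dip is $C=RC_0$, where $C_0$ is the contrast of one family alone and $R$ is its share of the detected light. Without optical selection, $R=1/4$.

This loss can be countered by growing aligned centers [3] or by quenching the unwanted families with a strong transverse field [4]. Recently, Bechelli et al. obtained a large contrast gain with a multistep protocol that combines polarization-selective excitation and spin-to-charge conversion [5]. For direct fluorescence readout of an ordinary crystal in a weak field, the available tool is the polarization of the light [6]. The best result of this kind known to us is that of Magaletti et al. [7]. They optimized a green laser polarization together with an analyzer, found a numerical maximum of $R\approx0.63$, and measured about 0.6.

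Two-photon excitation (2PE) of NV centers has been studied experimentally and theoretically [8–10]. Nguyen and Kieu recently used it to observe ODMR from a localized focal volume with a 1040 nm femtosecond laser [11]. They measured a dip of about 7% at zero field, which a magnet split into four to eight dips, and they did not pursue orientation selection. The symmetry analysis of two-photon polarization dependence is classical [12], as is the sharper photoselection of molecules under 2PE [13]. We have found no application of these ideas to selecting an NV family.

In this Letter, we derive the 2PE rates of the four families for an arbitrary electronic two-photon tensor. We prove that 5/8 is the exact one-photon ceiling on $R$, and we find the condition under which one circularly polarized two-photon beam exceeds it. Our main result is an explicit two-color arrangement with $R=1$, which exists for all but exceptional values of the tensor. We then estimate the effects of tight focusing and background light.

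The model has three assumptions.

1. The families are equally populated and have the same fluorescence yield per excitation. This describes a weak bias field and pumping that is below saturation but faster than spin-lattice relaxation.
2. Each center emits through two equal, incoherent dipoles perpendicular to its axis, as it does at room temperature [14].
3. The electronic two-photon amplitude is independent of the nuclear coordinates (the Condon approximation) and constant across the laser bandwidth.

The first two assumptions are those of Ref. [7]. The third is consistent with the finding that the 2PE spectrum follows the one-photon absorption band [10], although that finding does not establish it.

In cubic coordinates, let $\mathbf u=(1,1,0)/\sqrt2$, $\mathbf v=(1,-1,0)/\sqrt2$ and $\mathbf c=(0,0,1)$. The four NV axes are

$$\mathbf n_{1,2}=\frac{\pm\sqrt2\,\mathbf u+\mathbf c}{\sqrt3},\qquad \mathbf n_{3,4}=\frac{\pm\sqrt2\,\mathbf v-\mathbf c}{\sqrt3},\tag{1}$$

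and $P_j=\mathbb 1-\mathbf n_j\mathbf n_j^T$ projects onto the dipole plane of family $j$. Any linear collection system responds to a dipole through a positive semidefinite quadratic form $G$. It therefore detects family $j$ with weight $g_j=\mathrm{tr}(GP_j)$. If $W_j$ is the excitation rate, the shares of family 1 in the excitation and in the detected light are

$$s=\frac{W_1}{\sum_jW_j},\qquad R=\frac{g_1W_1}{\sum_jg_jW_j}.\tag{2}$$

Two photons with complex polarizations $\mathbf e_1$ and $\mathbf e_2$ act through the tensor $T=\mathbf e_1\mathbf e_2^T$. In cubic coordinates, $T$ is the sum of a multiple of the identity, a traceless diagonal part $D$, a symmetric off-diagonal part $O$ and an antisymmetric part $A$. The transition amplitude is linear in $T$ and transforms as $E\otimes A_2\cong E$ under the point group $C_{3v}$. It can thus be written as a vector $\mathbf m_j$ in the dipole plane.

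For family 1, the group acts by permuting the cubic axes. The four parts of $T$ carry the representations $A_1$, $E$, $A_1+E$ and $A_2+E$, respectively. The map $X\mapsto P_1X\mathbf n_1$ commutes with the group and is nonzero on each of the last three parts. By Schur's lemma, the most general amplitude is a linear combination of its restrictions to these parts.

Twofold rotations about the cubic axes preserve this decomposition and generate the other families. Reversing the N–V direction has no effect, because $T$ is even under inversion. Finally, the golden-rule rate is $\mathbf m_j^\dagger L\mathbf m_j$, where $L$ is the 2×2 vibronic line-shape matrix. The thermal state and the vibronic Hamiltonian, including Jahn–Teller coupling, have $C_{3v}$ symmetry, so $L$ is a scalar. Up to a common factor,

$$W_j=|\mathbf m_j|^2,\qquad \mathbf m_j=P_jS\mathbf n_j,\qquad S=\alpha D+\beta O+\gamma A,\tag{3}$$

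with three material constants $\alpha,\beta,\gamma$ that may be complex. Adding a multiple of the identity to $S$ changes nothing. *Family $j$ is dark exactly when $\mathbf n_j$ is an eigenvector of $S$.*

For symmetric $T$, it is also useful to work in the defect frame $\mathbf x=(1,1,-2)/\sqrt6$, $\mathbf y=-\mathbf v$, $\mathbf z=\mathbf n_1$, where

$$\begin{gathered}\mathbf m_1=\big(aT_{xz}+b(T_{xx}-T_{yy}),\ \ aT_{yz}-2bT_{xy}\big),\\ \alpha=a-\sqrt2\,b,\qquad \beta=a+2\sqrt2\,b.\end{gathered}\tag{4}$$

This expression has the required symmetry. The constants follow by comparing it with Eq. (3) for $T=\mathrm{diag}(1,1,-2)$ and for the tensor whose only nonzero cubic entries are $T_{12}=T_{21}=1$.

We first establish the ceilings. The tetrahedral axes satisfy $\sum_j\mathbf n_j\mathbf n_j^T=\tfrac43\mathbb 1$, so

$$\sum_jW_j=\tfrac43\|S\|^2-\sum_j|\mathbf n_j^TS\mathbf n_j|^2,$$

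where $\|\cdot\|$ is the Frobenius norm. Only $O$ contributes to the last term, through $\mathbf n_j^TO\mathbf n_j=\tfrac23(\pm O_{12}\pm O_{13}\pm O_{23})$. The three sign patterns are orthogonal over the four families, so that term equals $\tfrac89|\beta|^2\|O\|^2$. Hence

$$\sum_jW_j=\tfrac43|\alpha|^2\|D\|^2+\tfrac49|\beta|^2\|O\|^2+\tfrac43|\gamma|^2\|A\|^2.\tag{5}$$

For family 1, $|P_1D\mathbf n_1|=\|D\|/\sqrt3$. With $\mathbf o=(O_{23},O_{13},O_{12})$, we also have $P_1O\mathbf n_1=-P_1\mathbf o/\sqrt3$, whose length is at most $\|O\|/\sqrt6$. Whenever $\gamma A=0$, the Cauchy–Schwarz inequality gives

$$W_1\le\left(\frac{|\alpha|\|D\|}{\sqrt3}+\frac{|\beta|\|O\|}{\sqrt6}\right)^2\le\left(\frac14+\frac38\right)\sum_jW_j=\frac58\sum_jW_j.\tag{6}$$

Single-color 2PE has $A=0$, so it obeys $s\le5/8$. In comparison, the one-photon rates $|P_j\mathbf e|^2$ are each at most 1 and sum to 8/3, which gives only $s\le3/8$.

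The same inequality limits one-photon experiments that also filter the emission. *For one-photon excitation with any polarization and any linear collection optics, $R\le5/8$.* To prove this, take a real laser polarization $\mathbf e$ and a real analyzer direction $\mathbf f$. Insert the symmetric part of $\mathbf e\mathbf f^T$ into Eq. (4) with the formal values $a=0$ and $b=1$. Then

$$|\mathbf m_1|^2=(e_xf_x-e_yf_y)^2+(e_xf_y+e_yf_x)^2=|P_1\mathbf e|^2\,|P_1\mathbf f|^2,\tag{7}$$

and likewise for the other families. The right side is the detected one-photon signal, so Eq. (6) gives the bound in this case.

In general, the excitation and the detection are each described by a positive semidefinite matrix. Only the real part of each matters, because $P_j$ is real and symmetric, and that real part is a nonnegative sum of real rank-one matrices. Inequality (6) survives these sums and integration over the sample, which completes the proof. The bound is attained at $\mathbf e=\mathbf v$ and $\mathbf f\propto(2,2,-3)$, where the four signals are in the ratio 25:1:7:7. The numerical optimum of Ref. [7] is therefore exactly 5/8, and neither elliptical polarization nor high-NA optics can improve it.

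We now consider a single two-photon beam incident along $\mathbf n_1$ on a (111) plate, which is the geometry of Ref. [11]. Here $T=\mathbf e\mathbf e^T$, and the cubic components $e_i$ sum to zero. Apart from a term independent of $i$, $(S\mathbf n_1)_i=(\alpha-\beta)e_i^2/\sqrt3$. It follows that

$$W_1=\tfrac13|\alpha-\beta|^2\|D\|^2=6|b|^2\|D\|^2.$$

Every transverse linear polarization has $\sum_ie_i^4=1/2$, so $\|D\|^2=1/6$ and $\|O\|^2=1/2$. Circular polarization has $|e_i|^2=1/3$ and $\sum_ie_i^2=0$, so $\|D\|^2=1/3$ and $\|O\|^2=2/3$. Changing from linear to circular polarization thus doubles $W_1$ at fixed power. By Eq. (5), it also raises $s$ whenever $b\beta\neq0$. With $t=a/b$, circular polarization gives

$$\frac1s=\frac{10|t|^2+4\sqrt2\,\mathrm{Re}\,t+44}{27}=\frac85+\frac{10}{27}\left|t+\frac{\sqrt2}{5}\right|^2.\tag{8}$$

Paraxial epi-detection without an analyzer has $G=P_1$, so $g_1=2$ and $g_{2,3,4}=10/9$. Therefore

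$$\frac1R=\frac43+\frac{50}{243}\left|t+\frac{\sqrt2}{5}\right|^2.\tag{9}$$

The share can be as high as 3/4. *It exceeds the one-photon ceiling exactly when $|t+\sqrt2/5|^2<162/125$*, a range that includes all real $t$ from −1.42 to 0.85.

Next, we seek complete isolation. In the basis $(\mathbf u,\mathbf v,\mathbf c)$, and up to a multiple of the identity, Eq. (3) reads

$$\begin{aligned}2S_{uu}&=(\alpha+\beta)T_{uu}+(\alpha-\beta)T_{vv},&\quad 2S_{uv}&=(\alpha+\gamma)T_{uv}+(\alpha-\gamma)T_{vu},\\ 2S_{vv}&=(\alpha-\beta)T_{uu}+(\alpha+\beta)T_{vv},& 2S_{uc}&=(\beta+\gamma)T_{uc}+(\beta-\gamma)T_{cu},\\ S_{cc}&=\alpha T_{cc},& 2S_{vc}&=(\beta+\gamma)T_{vc}+(\beta-\gamma)T_{cv}.\end{aligned}\tag{10}$$

The remaining entries follow by transposing the indices.

One color is generally insufficient. A detector is blind to family $j$ only if $\mathrm{Re}\,G\propto\mathbf n_j\mathbf n_j^T$, so it can reject at most one family. Reaching $R=1$ then requires two dark families, which by symmetry we may label 3 and 4.

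For $T=\mathbf e\mathbf e^T$, the matrix $S$ is symmetric, and its nonorthogonal eigenvectors $\mathbf n_3$ and $\mathbf n_4$ must share an eigenvalue. This means that $S_{uv}=S_{uc}=S_{vc}=0$ and $S_{vv}=S_{cc}$. If $\alpha\beta\ne0$, the first three conditions force $\mathbf e$ along $\mathbf u$, $\mathbf v$ or $\mathbf c$. The last then requires $\alpha=\beta$, $\alpha=-\beta$ or $\alpha=0$, respectively. A single color therefore gives $R<1$ unless $\alpha\beta(\alpha^2-\beta^2)=0$.

A second color removes this obstruction. Let two overlapping pulses at frequencies $\omega_1>\omega_2$ travel along $\mathbf v$, through a {110} face, with $\omega_1+\omega_2$ in the absorption band. Suppose that $\alpha\beta(\beta^2-\gamma^2)\ne0$, and choose the unnormalized polarizations $\mathbf e_k=\mathbf u+\xi_k\mathbf c$ with

$$\xi_1^2=-\frac{(\alpha-\beta)(\beta+\gamma)}{2\alpha(\beta-\gamma)},\qquad \xi_2=-\frac{\beta-\gamma}{\beta+\gamma}\,\xi_1.\tag{11}$$

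*Sum-frequency absorption then leaves families 3 and 4 exactly dark. For at least one sign of $\xi_1$, paraxial epi-detection through a linear analyzer along $\mathbf n_2$ gives $R=1$.*

For the proof, the nonzero entries of $T$ are $T_{uu}=1$, $T_{uc}=\xi_2$, $T_{cu}=\xi_1$ and $T_{cc}=\xi_1\xi_2=(\alpha-\beta)/(2\alpha)$. Equation (10) gives $S_{uc}=0$ and $S_{cc}=S_{vv}=(\alpha-\beta)/2$. Thus

$$S=\frac{\alpha-\beta}{2}\,\mathbb 1+(\beta\mathbf u+\zeta\mathbf c)\,\mathbf u^T,\qquad \zeta=S_{cu}=\frac{2\beta\gamma\,\xi_1}{\beta+\gamma}.\tag{12}$$

The axes $\mathbf n_3$ and $\mathbf n_4$ are perpendicular to $\mathbf u$, so both are eigenvectors of $S$. The amplitudes $\mathbf m_{1,2}$ lie along $(\mathbf u\mp\sqrt2\,\mathbf c)/\sqrt3$, and projecting onto these directions gives

$$W_1=\tfrac29|\beta-\sqrt2\,\zeta|^2,\qquad W_2=\tfrac29|\beta+\sqrt2\,\zeta|^2,\qquad W_3=W_4=0.\tag{13}$$

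Reversing the sign of $\xi_1$ exchanges $W_1$ and $W_2$, whose sum is at least $4|\beta|^2/9$. One sign therefore gives $W_1\ge2|\beta|^2/9>0$. Since $\mathbf n_2$ is perpendicular to the optical axis, an analyzer can be aligned with it. This gives $G=\mathbf n_2\mathbf n_2^T$, so $g_2=0$ and $g_1=8/9$. Only family 1 is detected, as claimed.

The analyzer transmits 8/9 of the light that family 1 emits along the optical axis. Turning it to $\mathbf n_1$ and reversing $\xi_1$ selects family 2. Families 3 and 4 are reached in the same way through the perpendicular {110} face, so the crystal remains usable for vector magnetometry. The material constants need not be known in advance, because the required wave-plate settings are those at which the dips of families 3 and 4 vanish.

In principle, the analyzer can be dispensed with as well. Add a collinear, phase-locked beam at $\omega_0=(\omega_1+\omega_2)/2$, polarized along $\mathbf c$, whose squared field envelope matches the product of the other two envelopes. If $\alpha\neq0$ at this frequency, the beam adds a freely adjustable complex number to $S_{cc}$ alone, which enforces $S_{cc}=S_{vv}$.

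For $\beta\gamma\ne0$, now take $\xi_1=-(\beta+\gamma)/(2\sqrt2\gamma)$ and $\xi_2=(\beta-\gamma)/(2\sqrt2\gamma)$. Equation (10) gives $S_{uc}=0$ and $S_{cu}=-\beta/\sqrt2$. Equation (13) then holds with $\zeta=-\beta/\sqrt2$, so $W_2=W_3=W_4=0$ and $s=1$ for absorption at $2\omega_0$. This is an existence result only, since the other frequency pairs would be difficult to suppress at room temperature.

The results so far are exact within the model. Numerical estimates need values of the constants, for which we know of no direct measurement. We approximate them by keeping only ³A₂ and ³E as intermediate states, which is the permanent-dipole mechanism of two-photon absorption [15]:

$$\mathbf m_1\propto\frac{\Delta(\mathbf e_2)P_1\mathbf e_1}{\omega_2}+\frac{\Delta(\mathbf e_1)P_1\mathbf e_2}{\omega_1},\qquad \Delta(\mathbf e)=\chi_\parallel e_z\mathbb 1\pm\chi_\perp\begin{pmatrix}e_x&-e_y\\-e_y&-e_x\end{pmatrix}.\tag{14}$$

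Here $\Delta$ is the linear Stark matrix of the optical transition. Comparison with Eqs. (3) and (4) gives $t=\pm\chi_\parallel/\chi_\perp$ and $\gamma/a=(\omega_1-\omega_2)/(\omega_1+\omega_2)$. Block et al. measured $\chi_\parallel=0.7\pm0.1$ and $\chi_\perp=1.4\pm0.1$ MHz/(V/cm) [16]. Thus $t\approx\pm0.5$, and both signs lie in the range where Eq. (9) exceeds 5/8.

For two colors we take 780 and 1560 nm, whose photon energies sum to that of two 1040 nm photons, so that $\gamma=a/3$. Equation (11) gives $(\xi_1,\xi_2)=(1.60i,-1.45i)$ for $t=0.5$ and $(0.98i,-1.13i)$ for $t=-0.5$. These are counter-rotating ellipses. For unit polarization vectors, $W_1=W_2=0.93a^2$ and $1.13a^2$, respectively. The cross term in the squared field multiplies these rates by four. They are then comparable to the rate $b^2=4a^2$ of one linearly polarized beam at the same product of intensities. Table 1 compares the schemes.

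**Table 1.** Shares of the selected family, excluding extraneous background. Paired entries are estimates for $t=+0.5$ and $t=-0.5$.

| Excitation | Detection | $s$, paraxial | $R$, paraxial | $R$, 0.75 NA |
|---|---|---|---|---|
| One photon, any polarization | Any | ≤ 3/8 | ≤ 5/8 | ≤ 5/8 |
| 2PE, linear, (111) face | No analyzer | 0.38, 0.50 | 0.52, 0.64 | not evaluated |
| 2PE, circular, (111) face | No analyzer | 0.55, 0.62 | 0.69, 0.74 | 0.67, 0.73 |
| 2PE, two colors, {110} face | Analyzer | 0.50, 0.50 | **1 (exact)** | ≳ 0.92 |

The last column contains leading-order, focal-plane estimates for Gaussian beams. A beam with waist $w$ and wavenumber $k$ in diamond has a relative longitudinal field of magnitude $|\delta|=2|\mathbf r\cdot\mathbf e|/(kw^2)$. Reading the 0.57 µm resolution of Ref. [11] as a two-photon FWHM gives $kw\approx10$, which we use for every color. Averaging with the two-photon excitation profile gives $\langle|\delta|^2\rangle=1/(2k^2w^2)\approx0.005$ for one color, and $\langle|\delta_1|^2+|\delta_2|^2\rangle=1/(kw)^2\approx0.01$ for two.

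On the collection side, 0.75 NA corresponds to an internal half-angle $\theta\approx0.32$. Neglecting the angular dependence of the Fresnel factors, a dipole along the optical axis is collected with relative efficiency $\kappa\approx\theta^2/2\approx0.05$.

For the circular beam, $T$ gains the term $\delta(\mathbf e\mathbf n_1^T+\mathbf n_1\mathbf e^T)$. Its interference with the main term averages to zero around the axis. It adds $|a\delta|^2$ to $W_1$ and $(\tfrac{16}9|\alpha|^2+\tfrac8{27}|\beta|^2)|\delta|^2$ to $\sum_jW_j$. The detection ratio becomes $g_{2,3,4}/g_1=(5+4\kappa)/9$. Together, these corrections lower $R$ by about 0.01.

For two colors, write the unit transverse polarizations as $\mathbf e_k=p_k\mathbf u+q_k\mathbf c$. The tensor gains $\delta_1\mathbf v\mathbf e_2^T+\delta_2\mathbf e_1\mathbf v^T$, and Eq. (10) gives

$$W_{3,4}=\tfrac16\big|(\alpha+\gamma)p_1\delta_2+(\alpha-\gamma)p_2\delta_1\big|^2+\tfrac1{36}\big|(\beta+3\gamma)q_1\delta_2+(\beta-3\gamma)q_2\delta_1\big|^2.\tag{15}$$

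By the Cauchy–Schwarz inequality, $(W_3+W_4)/W_1\le K(|\delta_1|^2+|\delta_2|^2)$, with $K\approx4.6$ for $t=0.5$ and $K\approx5.4$ for $t=-0.5$. To leading order, these two families have the same detection weight as family 1. Family 2 leaks through the analyzer with $g_2/g_1\approx(\kappa/2)/(8/9)\approx0.028$. Hence $R\gtrsim1/(1+0.054+0.028)\approx0.92$.

Light from processes outside the model will reduce these figures. Two 1560 nm photons, or one 780 nm photon, fall 0.36 eV short of the zero-phonon line, so their absorption carries a room-temperature Boltzmann factor of about $10^{-6}$. Two 780 nm photons can be absorbed and can ionize the center. Their rate relative to the wanted signal scales as the intensity ratio $I_1/I_2$, so the 780 nm beam should be kept weak, at a proportional cost in brightness. Non-Condon absorption, three-photon absorption and NV⁰ emission [10,11] must be assessed by experiment.

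If all such processes supply a fraction $\eta$ of the detected light and are counted as pure background, $R$ is multiplied by $1-\eta$. At 0.75 NA, the two-color scheme stays above the ideal one-photon ceiling for $\eta$ up to about 0.3. The single-beam scheme tolerates about 0.07–0.14. The model also has a test that needs no material constants: on a (111) plate, a quarter-wave plate should double the excitation rate of the family normal to the surface.

In conclusion, two-photon excitation offers ODMR a degree of orientation selectivity that linear excitation cannot reach. We have proved that one-photon polarimetry is limited to 5/8 of the single-family contrast, and that two-color excitation attains the full contrast within the stated model. This is a factor of 4 over unselected readout and 1.6 over the best one-photon arrangement, with optical sectioning retained. At fixed linewidth, $C_0$ and count rate from the sensing family, the corresponding gains in shot-noise-limited sensitivity are 2 and 1.26. We make no claim about absolute sensitivity, which also depends on the attainable two-photon brightness.

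**Disclosures.** There are no competing interests to report.

**Data availability.** No experiments or simulations were performed. All numbers follow from the equations above and the cited measurements.
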